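\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimum Mean Cycle Canceling for\\ Submodular Flows Is Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg and Tarjan proved that canceling cycles of minimum mean cost solves the minimum cost flow problem in strongly polynomial time. In 1988, Cui and Fujishige extended this algorithm to submodular flows and proved that it terminates, but its polynomiality has remained undecided. As a main result, we prove that it may need $2^{\Omega(n)}$ iterations on a sparse digraph with $n$ nodes. The cycle to be canceled is unique in each of these iterations, so no tie-breaking rule helps. The construction also shows that the linear dependence on the capacities in the pseudo-polynomial bound is essentially best possible, and that predicting the iterates is PSPACE-hard. A further consequence is an exponential lower bound for steepest descent over the intersection of two base-polyhedra.
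\end{abstract}

\noindent{\bf Keywords}: Submodular flow, Base-polyhedron, Minimum mean cycle, Cycle canceling, Exponential lower bound.

\section{Introduction}\label{intro}

A feasible flow is of minimum cost precisely if its residual digraph has no negative di-circuit. This suggests improving the flow along negative di-circuits as long as there is one, and the efficiency of the method depends on how the di-circuits are selected. By a theorem of Goldberg and Tarjan \cite{GT}, the number of iterations is strongly polynomial if one always selects a di-circuit of minimum mean cost. We are interested in whether this theorem extends to the submodular flows of Edmonds and Giles \cite{EG}, for which the same optimality criterion holds once the residual digraph is supplemented with exchange edges.

The algorithm itself was extended by Cui and Fujishige \cite{CF}. They used a secondary criterion to choose among the di-circuits of minimum mean, and proved finite termination. Zimmermann \cite{Zim} replaced the mean by another ratio and obtained a pseudo-polynomial method. Wallacher and Zimmermann \cite{WZ} proved pseudo-polynomiality for a wider class of ratio rules, and reached a polynomial algorithm by combining two selection rules. Iwata, McCormick and Shigeno \cite{IMS} developed faster algorithms, with strongly polynomial versions, which cancel differently chosen families of cycles. Strongly polynomial algorithms of other types are also known \cite{FT,FRZ}.

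None of these results bounds the original minimum mean rule by a polynomial. McCormick, Ervolina and Zhou \cite{MEZ} suspected that mean canceling does not work for submodular flows. They analysed it for general linear programs, and found that a parameter controlling their iteration bound is not polynomially bounded in this case. To the best of our knowledge, however, no superpolynomial lower bound has been known for the algorithm of Cui and Fujishige. In the present work, we settle the question in the negative.

\subsection{Main results}\label{results}

The algorithm will be called {\bf MMCC}. Its description, and the notion of a laminar base-polyhedron, are recalled in Section~\ref{notions}.

\begin{theorem}\label{MAIN}
For every integer $K\geq 2$, there is a minimum cost submodular flow problem with at most $48K$ nodes, at most $52K$ edges, and integer data of $O(K)$ bits, on which MMCC, started from the zero flow, performs at least $2^K$ iterations. The di-circuit of minimum mean is unique in each of these iterations. Moreover, the base-polyhedron of the problem is a direct sum of laminar base-polyhedra, each on at most $20$ nodes.
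\end{theorem}

The proof is prepared in Sections \ref{switching} and \ref{clock}, and completed in Section~\ref{lower}. Because of the uniqueness, the theorem applies to every secondary criterion.

If the data are integral, there are $m$ edges, the capacities are at most $U$, and the costs are at most $C$ in absolute value, then a standard argument gives the bound $O(mU\log (mUC))$ on the number of iterations (Proposition~\ref{upper}). The next result shows that the exponent of $U$ cannot be lowered.

\begin{theorem}\label{PSEUDO}
For every fixed $\varepsilon>0$, there are instances with arbitrarily large $M$ and with $O(\log M)$ nodes and edges, whose data are integers of absolute value at most $M$, and on which MMCC performs at least $M^{1-\varepsilon}$ iterations.
\end{theorem}

The lower bound does not depend on counting the exchange edges in the mean. To see this, consider {\bf steepest descent} for minimizing $cy$ over a polytope. This method selects a feasible direction $d\neq 0$ minimizing $cd/\|d\|_1$ and, if $cd<0$, moves along $d$ as far as possible.

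\begin{theorem}\label{STEEP}
For every integer $K\geq 2$, there are two laminar base-polyhedra $B_1,B_2$ on a common ground-set of at most $52K$ elements and a cost vector, all given by integers of $O(K)$ bits, such that steepest descent over $B_1\cap B_2$, started from $0$, performs at least $2^K$ steps. The steepest direction is unique up to scaling in each of these steps.
\end{theorem}

One might still hope to compute the effect of a long sequence of iterations without performing them one by one. Our last result excludes this, unless P${}={}$PSPACE.

\begin{theorem}\label{HARD}
Given a minimum cost submodular flow problem with a laminar base-polyhedron and a feasible zero flow, an edge $e$, and an integer $N$ in binary, it is PSPACE-hard to decide whether the flow on $e$ is positive after $N$ iterations of MMCC. This holds even if the di-circuit of minimum mean is unique in each of these iterations.
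\end{theorem}

Recursive networks in which each level doubles the number of augmentations go back to Zadeh \cite{Zadeh}, and were used for hardness results by Disser and Skutella \cite{DS}. In those networks, the flow on edges of positive cost is repeatedly built up and withdrawn. In our construction, no edge ever loses flow and all the canceled di-circuits have the same length. What is repeatedly used up and restored is the exchange capacities. The plan of proving PSPACE-hardness by letting an exponential clock iterate a Boolean circuit follows Fearnley and Savani \cite{FS}, who applied it to the simplex method.

\subsection{Basic notions and notation}\label{notions}

For $z\in{\bf R}^V$ and $X\subseteq V$, we write $\widetilde z(X):=\sum_{v\in X}z(v)$. The unit vector of $v\in V$ is denoted by $\chi_v$. For a submodular function $b$ on $V$ with $b(\emptyset)=b(V)=0$, the set
\[
B=\{z\in{\bf R}^V:\ \widetilde z(V)=0,\ \widetilde z(X)\leq b(X)\ \hbox{for every}\ X\subseteq V\}
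\]
is a {\bf base-polyhedron}. For $z\in B$ and distinct $u,v\in V$, the pair $uv$ is an {\bf exchange edge} if $z+\delta(\chi_u-\chi_v)\in B$ for some $\delta>0$. The supremum of these $\delta$ is its {\bf capacity}. We need the following standard facts; see the books \cite{Frank,Fuji}.
\begin{itemize}
\item[(B1)] A non-empty polyhedron defined by $\widetilde z(V)=0$ and by integer lower and upper bounds on $\widetilde z(X)$ for the members $X$ of a laminar family is an integral base-polyhedron. We call it {\bf laminar}, and regard these bounds as its data.
\item[(B2)] If $uv$ and $vw$ are exchange edges at $z$ and $u\neq w$, then so is $uw$.
\item[(B3)] For every $z'\in B$, the vector $z'-z$ is a non-negative combination of the vectors $\chi_u-\chi_v$ belonging to the exchange edges $uv$ at $z$.
\end{itemize}

Let $D=(V,A)$ be a loopless digraph with finite bounds $f\leq g$ and a cost function $c$ on $A$. For $x\in{\bf R}^A$, let $\psi_x(v)$ be the flow entering $v$ minus the flow leaving $v$. We say that $x$ is a {\bf feasible submodular flow} if $f\leq x\leq g$ and $\psi_x\in B$. The problem is to minimize $cx$ over these vectors.

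The {\bf auxiliary digraph} $D_x$ of a feasible $x$ has three kinds of edges. If $e=uv\in A$ and $x(e)<g(e)$, there is a {\bf forward edge} $uv$ of cost $c(e)$ and capacity $g(e)-x(e)$. If $x(e)>f(e)$, there is a {\bf backward edge} $vu$ of cost $-c(e)$ and capacity $x(e)-f(e)$. Finally, $D_x$ contains the exchange edges at $\psi_x$, with cost $0$. The {\bf mean} of a di-circuit is its cost divided by the number of its edges.

An iteration of MMCC selects a di-circuit of minimum mean in $D_x$, and stops if this mean is non-negative. Otherwise, with $\delta$ denoting the smallest capacity on the di-circuit, it increases $x$ by $\delta$ along the forward edges and decreases $x$ by $\delta$ along the backward edges of the di-circuit. In general, ties have to be broken with care in order to retain feasibility, as in \cite{CF}. We allow any rule that does so.

\begin{claim}\label{circ}
If $x$ and $x+d$ are feasible, then $D_x$ has a non-negative circulation with the following values: $d(e)$ on the forward edge of $e$ if $d(e)>0$, $-d(e)$ on the backward edge of $e$ if $d(e)<0$, zero on the other forward and backward edges, and a total of at most $\|d\|_1$ on the exchange edges. (Capacities are disregarded here.)
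\end{claim}

\begin{proof}
By (B3), $\psi_d=\sum \lambda_{uv}(\chi_u-\chi_v)$ with $\lambda\geq 0$, where the sum is over the exchange edges. Choose $\lambda$ with minimum total. By (B2), no node is both a head and a tail in the support of $\lambda$. Hence the total is $\|\psi_d\|_1/2\leq\|d\|_1$. Putting $\lambda$ on the exchange edges gives the circulation.
\end{proof}

\section{Switching networks}\label{switching}

In this section we introduce a simple greedy process and show that MMCC can be made to follow it. The networks in question are special layered flow networks in the sense of Goemans, Iwata and Zenklusen \cite{GIZ}, but no result about that model is needed.

\subsection{Routes and greedy steps}

A {\bf switching network} consists of disjoint finite sets $S_0,\dots,S_h$ $(h\geq 1)$, called {\bf layers}, whose elements are {\bf ports}. Each layer is partitioned into {\bf switches}. There are also {\bf links}. Each link leads from a port of some layer to a port of the next layer, and has a non-negative integer cost.

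Every port $v$ has a non-negative integer {\bf limit} $\kappa(v)$. A {\bf state} is an integer vector $\sigma$ on the ports with $0\leq\sigma\leq\kappa$, and $\sigma(v)$ is the {\bf stock} of $v$. The total stock of each switch is prescribed and is the same in every state. A {\bf plain port} has limit $0$ and forms a switch by itself.

A {\bf passage} is an ordered pair $(u,v)$ of ports of the same switch. Its capacity is $+\infty$ if $u=v$, and otherwise it is
\begin{equation}\label{cap}
\min\{\kappa(u)-\sigma(u),\ \sigma(v)\}.
\end{equation}
For $s\in S_0$ and $t\in S_h$, an {\bf $s$--$t$ route} consists of a passage $(u_i,v_i)$ in each layer $S_i$, where $u_0=s$ and $v_h=t$, together with a link from $v_{i-1}$ to $u_i$ for $i=1,\dots,h$. Its cost is the total cost of its links, and its capacity is the least capacity of its passages. A passage or route of positive capacity is {\bf open}. {\bf Sending} $\delta$ units along a route means moving $\delta$ units of stock from $v_i$ to $u_i$ for every $i$.

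A {\bf greedy step} selects a cheapest open $s$--$t$ route and sends along it an amount equal to its capacity. The step is {\bf forced} if the cheapest open route is unique and has finite capacity.

\subsection{The associated submodular flow problem}\label{assoc}

Fix a switching network, ports $s\in S_0$ and $t\in S_h$, an initial state $\sigma_0$, and a positive integer $U$. Let $\gamma\geq1$ be an integer upper bound on the link costs, and let
\begin{equation}\label{Cdef}
L:=2h+2,\qquad C:=3\gamma L(L+1).
\end{equation}

The digraph $D=(V,A)$ has two nodes $v^-$ and $v^+$ for each port $v$. A link from $v$ to $u$ gives an edge $v^+u^-$ of the same cost. There is one more edge, the {\bf return edge} $t^+s^-$, of cost $-C$. Let $f\equiv 0$ and $g\equiv U$. Let $B$ consist of the vectors $z\in{\bf R}^V$ for which
\begin{equation}\label{Bdef}
\begin{array}{ll}
-U\leq z(w)\leq U & \hbox{for every node $w$},\\[2pt]
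0\leq \sigma_0(v)+z(v^-)+z(v^+)\leq\kappa(v) & \hbox{for every port $v$},\\[2pt]
\sum_{v\in W}\,[z(v^-)+z(v^+)]=0 & \hbox{for every switch $W$}.
\end{array}
\end{equation}
By (B1), $B$ is a laminar base-polyhedron, and it is a direct sum with one summand for each switch. The zero flow is feasible. With an integral feasible $x$ we associate the state
\[
\sigma(v):=\sigma_0(v)+\psi_x(v^-)+\psi_x(v^+).
\]
With an $s$--$t$ route $P$ we associate the di-circuit
\[
Z_P:=(u_0^-,v_0^+,u_1^-,v_1^+,\dots,u_h^-,v_h^+,u_0^-)
\]
of length $L$. It alternates between the pairs $u_i^-v_i^+$ and edges of $D$, the last of which is the return edge.

\begin{lemma}\label{transfer}
Suppose that the first $T$ greedy steps from $\sigma_0$ are forced and send a total of at most $U$ units. Then, for $k=1,\dots,T$, the unique di-circuit of minimum mean in the $k$-th iteration of MMCC is $Z_P$, where $P$ is the route of the $k$-th greedy step. This di-circuit is negative, and MMCC pushes along it the amount sent in that step.
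\end{lemma}

\begin{proof}
Assume that the statement holds for the first $k-1$ steps, and that they sent $\lambda$ units in total. Then $\lambda<U$, and the state associated with the current flow $x$ is the current state of the greedy process. Furthermore, $0\leq x\leq\lambda$ and $|\psi_x(w)|\leq\lambda$ for every node $w$. Therefore all forward edges are present in $D_x$, with capacity at least $U-\lambda$.

By \eqref{Bdef}, an exchange edge joins two nodes of the same switch. The pair $u^-v^+$ is an exchange edge precisely if the passage $(u,v)$ is open. Its capacity is the minimum of the capacity of the passage and two numbers that are at least $U-\lambda$. Hence $Z_P$ is a di-circuit of $D_x$ precisely if $P$ is open.

\begin{claim}\label{short}
If $P$ is an open $s$--$t$ route, then $Z_P$ is negative, and its mean is smaller than that of any di-circuit of $D_x$ which is not associated with a route.
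\end{claim}

\begin{proof}
The mean of $Z_P$ is at most $-C/L+\gamma=-3\gamma L-2\gamma$. Let $Z$ be a di-circuit not associated with a route. If $Z$ avoids the forward return edge, then its mean is at least $-\gamma$. If $Z$ contains both the forward and the backward return edge, then it has no other edge, and its mean is $0$.

In the remaining case, $Z$ consists of the forward return edge and a dipath from $s^-$ to $t^+$. For $v\in S_i$, give $v^-$ height $2i$ and $v^+$ height $2i+1$. An edge of the dipath raises the height by at most $1$, with equality only for forward edges of links and for exchange edges of the form $u^-v^+$. Thus $Z$ has at least $L$ edges, and equality would mean that $Z$ is associated with a route. So $Z$ has at least $L+1$ edges, and its mean is at least $-C/(L+1)-\gamma=-3\gamma L-\gamma$.
\end{proof}

The di-circuits $Z_P$ all have length $L$, and the cost of $Z_P$ is the cost of $P$ minus $C$. By Claim~\ref{short}, the unique di-circuit of minimum mean is the one associated with the cheapest open route $P$. The capacity $\delta$ of $P$ is at most $U-\lambda$ by hypothesis, so $\delta$ is also the least capacity on $Z_P$. Since $Z_P$ has at most one exchange edge in each summand of $B$, pushing $\delta$ along it preserves feasibility. The associated state changes exactly as in the greedy step.
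\end{proof}

\section{Repeating a program exponentially many times}\label{clock}

A {\bf core} is a switching network with link costs in $\{0,1\}$, together with a sequence of $J\geq1$ pairs $(s_j,t_j)$, called its {\bf program}. Here $s_j$ is in the first layer and $t_j$ is in the last one. We require that
\begin{equation}\label{corecond}
\hbox{in every state, the cheapest open $s_j$--$t_j$ route is unique and costs at most $1$.}
\end{equation}
The existence of an open route is part of this requirement. {\bf Executing} the program means sending one unit along this route for $j=1,\dots,J$ in turn.

Given a core and integers $K\geq1$ and $R\geq2$, we build a network in which the greedy process executes the program $R^{K-1}$ times. The core is surrounded by $K$ nested levels. Each level runs the next inner one $R$ times, and reloads it before every run. The difficulty is that the routes used for reloading must not offer a shortcut during a run. For this reason they lead through a gate, which is opened just before reloading and is closed by the reloading itself.

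\subsection{The construction}

Let $J_1:=J$ and $J_\ell:=4R$ for $\ell\geq2$. Define
\[
F_0:=1,\qquad F_\ell:=J_\ell F_{\ell-1},\qquad \Lambda:=2\max\{J,4R\}+1 .
\]
The layers of the network are, in this order, the left layers of levels $K,K-1,\dots,1$, the layers of the core, and the right layers of levels $1,2,\dots,K$.

We add two plain ports to each layer of the core, and join them by links of cost $0$ into two disjoint paths. One path leads from $\alpha_0$ to $\alpha_0'$, and the other from $\beta_0$ to $\beta_0'$.

The left layer of level $\ell$ consists of two plain ports $\alpha_\ell,\beta_\ell$ and a switch
\[
W_\ell:=\{p_\ell,\ q_{\ell,0},\ q_{\ell,1},\dots,q_{\ell,J_\ell}\}.
\]
We call $p_\ell$ the {\bf hub} and $q_{\ell,0}$ the {\bf gate}. These two ports have limit $F_\ell$, and the other ports of $W_\ell$ have limit $F_{\ell-1}$. The links leaving this layer are as follows, where $1\leq j\leq J_\ell$.
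\begin{center}
\begin{tabular}{llll}
\hline
from & to & cost & condition\\
\hline
$\alpha_\ell$ & $\alpha_{\ell-1}$ & $0$ & \\
$\beta_\ell$ & $\beta_{\ell-1}$ & $0$ & \\
$q_{\ell,0}$ & $\alpha_{\ell-1}$ & $0$ & \\
$p_\ell$ & $\beta_{\ell-1}$ & $(J_\ell+1)\Lambda^\ell$ & \\
$q_{1,j}$ & $s_j$ & $j\Lambda$ & $\ell=1$\\
$q_{\ell,j}$ & $q_{\ell-1,0}$ & $j\Lambda^\ell$ & $\ell\geq2$, \ $j\equiv1 \pmod 4$\\
$q_{\ell,j}$ & $\beta_{\ell-1}$ & $j\Lambda^\ell$ & $\ell\geq2$, \ $j\equiv2 \pmod 4$\\
$q_{\ell,j}$ & $q_{\ell-1,i}$ & $j\Lambda^\ell+i$ & $\ell\geq2$, \ $j\equiv3 \pmod 4$, \ $1\leq i\leq J_{\ell-1}$\\
$q_{\ell,j}$ & $p_{\ell-1}$ & $j\Lambda^\ell$ & $\ell\geq2$, \ $j\equiv0 \pmod 4$\\
\hline
\end{tabular}
\end{center}

The right half is a mirror image of the left half. Its ports and switches are marked with primes, the limits and costs are the same, all links are reversed, and $t_j$ takes the place of $s_j$. There is one exception to the symmetry: {\em the residues $1$ and $2$ are interchanged}. That is, for $\ell\geq2$, the link entering $q'_{\ell,j}$ comes from $\beta'_{\ell-1}$ if $j\equiv1$, and from $q'_{\ell-1,0}$ if $j\equiv2 \pmod 4$. Every link costs at most $\Lambda^{K+1}$.

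Let ${\cal N}_\ell$ denote the part of the network between the two layers of level $\ell$, including these layers. The plain ports $\alpha_\ell,\alpha'_\ell$ and the path from $\alpha_0$ to $\alpha'_0$ form the {\bf $\alpha$-track}. The {\bf $\beta$-track} is defined analogously. A track can only be joined in the left half and only be left in the right half. Consequently,
\begin{equation}\label{track}
\hbox{a route that meets a track passes the layers of the core on that track.}
\end{equation}

The following terms allow us to treat the two halves together. The {\bf content} of a port $v$ is $\sigma(v)$ if $v\in W_\ell$, and $\kappa(v)-\sigma(v)$ if $v\in W'_\ell$. The port is {\bf empty} or {\bf full} if its content is $0$ or $\kappa(v)$, respectively. For a passage $(u,v)$ in $W_\ell$, we call $u$ its {\bf outer} port and $v$ its {\bf inner} port. For a passage $(u,v)$ in $W'_\ell$, the outer port is $v$ and the inner port is $u$. By \eqref{cap}, the same rule now holds on both sides:
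\begin{quote}
A passage with two distinct ports is open precisely if its inner port is not empty and its outer port is not full. Sending flow along it moves content from the inner port to the outer one.
\end{quote}

The total content of each of $W_\ell$ and $W'_\ell$ is prescribed to be $F_\ell$. Such a switch is {\bf spent} if all its content is in the hub, and {\bf armed} if all its content is in the gate. It is {\bf loaded} if the ports with indices $1,\dots,J_\ell$ are full, in which case the hub and the gate are empty. A level is spent, armed or loaded if both of its switches are.

\subsection{The run of the greedy process}

Let
\begin{equation}\label{Tdef}
T_1:=J,\qquad T_\ell:=R\,(T_{\ell-1}+J_{\ell-1}+2)\quad(\ell\geq2).
\end{equation}

\begin{theorem}\label{run}
Let $1\leq\ell\leq K$. Consider the greedy process from $p_\ell$ to $p'_\ell$ in ${\cal N}_\ell$, started in a state where level $\ell$ is loaded and all lower levels are spent. The state of the core is arbitrary. Then the first $T_\ell$ steps have the following properties.

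\noindent{\rm (A)} Each step is forced, and its route costs less than $\Lambda^{\ell+1}$.

\noindent{\rm (B)} They send $F_\ell$ units in total, and leave the levels $1,\dots,\ell$ spent.

\noindent{\rm (C)} The parts of their routes that use ports of the core form $R^{\ell-1}$ consecutive executions of the program.
\end{theorem}

\begin{proof}
We use induction on $\ell$. We show that the steps form phases $j=1,\dots,J_\ell$, where phase $j$ sends $F_{\ell-1}$ units, all of them through $q_{\ell,j}$ and $q'_{\ell,j}$.

Suppose that the first $j-1$ phases are over, and that $\lambda<F_{\ell-1}$ units have been sent in phase $j$ in the way just described. In both switches of level $\ell$, the ports with indices $0,\dots,j-1$ are then empty, and the port with index $j$ has content $F_{\ell-1}-\lambda$. Call a $p_\ell$--$p'_\ell$ route {\bf proper} if its first link leaves $q_{\ell,j}$ and its last link enters $q'_{\ell,j}$. The {\bf excess} of a proper route is its cost minus $2j\Lambda^\ell$.

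The hub has room for all the content of the other ports of its switch. Therefore
\begin{equation}\label{outercap}
\hbox{both level-$\ell$ passages of a proper route have capacity $F_{\ell-1}-\lambda$.}
\end{equation}

\begin{claim}\label{proper}
An open proper route of excess less than $\Lambda^\ell$ is cheaper than every open route that is not proper, and its cost is less than $\Lambda^{\ell+1}$.
\end{claim}

\begin{proof}
The first link of an open route leaves either the hub or a port $q_{\ell,j'}$ with $j'\geq j$. Hence it costs at least $j\Lambda^\ell$, and at least $(j+1)\Lambda^\ell$ unless it leaves $q_{\ell,j}$. The same applies to the last link. An open route that is not proper thus costs at least $(2j+1)\Lambda^\ell$. A proper route of excess less than $\Lambda^\ell$ costs less than this number, which is at most $\Lambda^{\ell+1}$.
\end{proof}

By Claim~\ref{proper}, it suffices to show at each step that there is a unique open proper route of minimum excess, and that this excess is less than $\Lambda^\ell$.

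Let first $\ell=1$. The proper routes correspond to the $s_j$--$t_j$ routes of the core, and the excess is the cost inside the core. By \eqref{corecond}, the minimum is unique and at most $1<\Lambda$. By \eqref{outercap} and the integrality of the state, the step sends exactly one unit. Thus each phase consists of one step, and the $J$ phases execute the program once.

Let now $\ell\geq2$. The $4R$ phases form $R$ groups of four consecutive phases. Assume that the levels $1,\dots,\ell-1$ are spent at the beginning of a group, as they are for the first group. The next three claims describe the group and show that this assumption is restored at its end.

\begin{claim}\label{arm}
The phases with $j\equiv1$ and $j\equiv2\pmod4$ consist of one step each. Together they arm level $\ell-1$, and use no port of the core or of the switches of levels below $\ell-1$.
\end{claim}

\begin{proof}
Let $j\equiv1$. The last link of a proper route comes from $\beta'_{\ell-1}$, so by \eqref{track} the route passes the core on the $\beta$-track. Its first link enters the gate $q_{\ell-1,0}$. Since $W_{\ell-1}$ is spent, an open route leaves this switch either at the gate or at the hub. The only link leaving the gate leads to the $\alpha$-track, which is impossible by \eqref{track}. Hence the route leaves at the hub, takes the link to $\beta_{\ell-2}$, and follows the $\beta$-track to $\beta'_{\ell-1}$.

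This route is open, and it is the only open proper route. Its excess is $(J_{\ell-1}+1)\Lambda^{\ell-1}<\Lambda^\ell$. Its passages in $W_\ell$, $W_{\ell-1}$ and $W'_\ell$ have capacity $F_{\ell-1}$, and all its other passages are in plain ports. The step therefore sends $F_{\ell-1}$ units, which completes the phase and arms $W_{\ell-1}$.

The switch $W'_{\ell-1}$ is still spent. As the residues $1$ and $2$ are interchanged in the right half, the phase with $j\equiv2$ is the mirror image of the previous one. It arms $W'_{\ell-1}$ and does not meet $W_{\ell-1}$.
\end{proof}

\begin{claim}\label{load}
The phase with $j\equiv3\pmod4$ consists of $J_{\ell-1}$ steps. It loads level $\ell-1$, and uses no port of the core or of the switches of levels below $\ell-1$.
\end{claim}

\begin{proof}
We show by induction on $i$ that the following holds in both switches of level $\ell-1$ before the $i$-th step of the phase: the ports with indices $1,\dots,i-1$ are full, and the remaining content $(J_{\ell-1}-i+1)F_{\ell-2}$ is in the gate. For $i=1$, this is true by Claim~\ref{arm}.

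Let $i\leq J_{\ell-1}$, and consider an open proper route. Its outer ports at level $\ell-1$ are $q_{\ell-1,i'}$ and $q'_{\ell-1,i''}$ for some $i',i''\geq1$. If one of its two inner ports at this level is not a gate, then the link joining that port to the next layer towards the core costs at least $\Lambda^{\ell-1}$. In this case the excess is at least $\Lambda^{\ell-1}>2J_{\ell-1}\geq 2i$.

Otherwise, the route follows the $\alpha$-track between the two gates, and its excess is $i'+i''$. Such a route is open precisely if neither outer port is full, that is, if $i',i''\geq i$. The unique minimum is therefore attained at $i'=i''=i$, with excess $2i<\Lambda^\ell$. The two passages of this route at level $\ell-1$ have capacity $F_{\ell-2}$. By \eqref{outercap}, those at level $\ell$ have capacity $F_{\ell-1}-(i-1)F_{\ell-2}\geq F_{\ell-2}$. So the step sends $F_{\ell-2}$ units, and fills both ports with index $i$ from the gates.

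After $J_{\ell-1}$ steps, $F_{\ell-1}$ units have been sent and level $\ell-1$ is loaded.
\end{proof}

\begin{claim}\label{recurse}
The phase with $j\equiv0\pmod4$ consists of $T_{\ell-1}$ steps. It executes the program $R^{\ell-2}$ times, and leaves the levels $1,\dots,\ell-1$ spent.
\end{claim}

\begin{proof}
The proper routes correspond to the $p_{\ell-1}$--$p'_{\ell-1}$ routes of ${\cal N}_{\ell-1}$, and the excess is the cost inside ${\cal N}_{\ell-1}$. By Claims \ref{arm} and \ref{load}, level $\ell-1$ is loaded and all lower levels are spent. The induction hypothesis gives $T_{\ell-1}$ forced steps in ${\cal N}_{\ell-1}$, each of cost less than $\Lambda^\ell$. They send $F_{\ell-1}$ units in total, so by \eqref{outercap} the passages at level $\ell$ reduce none of their amounts. By Claim~\ref{proper}, the greedy process in ${\cal N}_\ell$ performs exactly these steps.
\end{proof}

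Each of the $R$ groups thus takes $2+J_{\ell-1}+T_{\ell-1}$ forced steps and executes the program $R^{\ell-2}$ times. After the last group, all content at level $\ell$ is in the hubs, and $J_\ell F_{\ell-1}=F_\ell$ units have been sent. This completes the proof of Theorem~\ref{run}.
\end{proof}

\section{The exponential lower bound}\label{lower}

For a core with a given initial state, let ${\cal I}(K,R)$ be the submodular flow problem associated with ${\cal N}_K$ in Section~\ref{assoc}, where
\[
s:=p_K,\qquad t:=p'_K,\qquad U:=F_K,\qquad \gamma:=\Lambda^{K+1}.
\]
In the initial state, level $K$ is loaded and the other levels are spent. By Theorem~\ref{run} and Lemma~\ref{transfer}, the first $T_K$ iterations of MMCC on ${\cal I}(K,R)$ follow the greedy process, and the di-circuit of minimum mean is unique in each of them.

In this section we use the trivial core, which consists of two plain ports $s_1,t_1$ and a link of cost $0$ from $s_1$ to $t_1$. Then $J=1$, and ${\cal N}_K$ has $2K+2$ layers. Hence
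\begin{equation}\label{numbers}
\Lambda=8R+1,\qquad U=(4R)^{K-1},\qquad C=3\Lambda^{K+1}(4K+4)(4K+5).
\end{equation}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Take $R=2$. On each side, level $1$ has $5$ ports and every other level has $12$. The two layers of the core have $6$ ports together. So $D$ has $48K-16$ nodes. On each side, the numbers of links listed in the table are $5$ for level $1$, $12$ for level $2$, and $26$ for each further level. Together with the three links between the layers of the core and the return edge, this gives $52K-66$ edges.

A switch has at most $10$ ports, so each summand of $B$ has at most $20$ nodes. By \eqref{numbers}, the data have $O(K)$ bits. Finally, \eqref{Tdef} gives $T_2=8$ and $T_\ell=2T_{\ell-1}+20$ for $\ell\geq3$. Therefore $T_K=7\cdot2^K-20\geq2^K$.
\end{proof}

\begin{remark}\rm
The algorithm may also be slow in reaching an approximate solution. Lemma~\ref{transfer} permits any $U\geq F_K$, so let $U:=2^{K+1}F_K$. The route from hub to hub along the $\beta$-track has infinite capacity and costs at most $2\gamma$. Hence the optimum is at most $-(C-2\gamma)U\leq-2^KCF_K$. After $T_K$ iterations, the cost is still at least $-CF_K$. Thus at most a $2^{-K}$ fraction of the possible improvement has been achieved. $\bullet$
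\end{remark}

\subsection{Dependence on the numerical data}

\begin{proof}[Proof of Theorem~\ref{PSEUDO}]
We may assume that $\varepsilon<1$. Fix $R$ so large that $(8R+1)^{1-\varepsilon}<R$, and let $M:=C$. By \eqref{numbers}, all data of ${\cal I}(K,R)$ are at most $M$ in absolute value, and $M=O(K^2(8R+1)^K)$. Hence $T_K\geq R^{K-1}\geq M^{1-\varepsilon}$ for every sufficiently large $K$. The digraph has $O(RK)$ nodes and $O(R^2K)$ edges, and both numbers are $O(\log M)$.
\end{proof}

For comparison, we include the upper bound mentioned in Section~\ref{results}. The argument is standard; see \cite{Zim,WZ} for pseudo-polynomial bounds of this kind.

\begin{proposition}\label{upper}
Consider any instance with $m$ edges in which $f$, $g$, $c$, $B$ and the initial flow are integral, $g-f\leq U$, and $|c|\leq C$, where $m,U,C\geq1$. Then MMCC cancels at most $1+mU\ln(mUC)$ di-circuits.
\end{proposition}

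\begin{proof}
The iterates remain integral. Let $x^*$ be optimal, let $G:=cx-cx^*$ for the current flow $x$, and let $\mu<0$ be the minimum mean. Claim~\ref{circ}, applied to $d:=x^*-x$, gives a circulation of cost $-G$ whose values sum to at most $2mU$. Decomposing it into di-circuits shows that $G\leq2mU|\mu|$.

An iteration pushes at least one unit along at least two edges. So it lowers the cost by at least $2|\mu|\geq G/(mU)$. Initially $G\leq mUC$, and $G\geq1$ whenever another di-circuit is canceled. The bound follows.
\end{proof}

\subsection{Intersection of two base-polyhedra}

\begin{proof}[Proof of Theorem~\ref{STEEP}]
We first show that steepest descent over the feasible flows of ${\cal I}(K,2)$ makes the same first $T_K$ steps as MMCC. Let $x$ be the flow before one of these steps, and let $d\neq0$ be a feasible direction, scaled so that $x+d$ is feasible. Decompose the circulation of Claim~\ref{circ} into di-circuits, and discard those that consist of exchange edges only. Define the ratio of a di-circuit as its cost divided by the number of its non-exchange edges. Then $cd/\|d\|_1$ is a weighted average, with positive weights, of the ratios of these di-circuits.

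A di-circuit of the decomposition that avoids the forward return edge has ratio at least $-\gamma$. One that contains this edge avoids the backward return edge, and hence has at least $h+1$ non-exchange edges. If it has more, its ratio is at least $-C/(h+2)-\gamma$. If it has exactly $h+1$, then these are the return edge and $h$ forward edges of links. By (B2), the dipath of exchange edges in each layer can then be replaced by a single exchange edge. So the non-exchange edges are those of $Z_P$ for an open route $P$, and the ratio is at most $-C/(h+1)+\gamma$.

Since $C>2\gamma(h+1)(h+2)$, the last case gives a smaller ratio than the other two. Therefore $cd/\|d\|_1$ is minimum precisely if $d$ is a positive multiple of the incidence vector of the edges of $D$ in $Z_P$, where $P$ is the cheapest open route. By \eqref{Bdef}, the longest feasible step along this incidence vector is the capacity of $P$, as in MMCC.

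It remains to describe the feasible flows as an intersection. The number of layers is even, so every edge of $D$, including the return edge, has one end in an even layer and one in an odd layer. Let $y(e):=x(e)$ if $e$ enters an even layer, and $y(e):=-x(e)$ otherwise. Change the signs of the costs in the same way. This substitution preserves the objective and the $\ell_1$-norm.

For a node $w$ in an even layer, $\psi_x(w)$ is the sum of $y$ over the edges at $w$. For a node in an odd layer, it is the negative of this sum. Hence the constraints \eqref{Bdef} of the even layers, together with the bounds on the edges, form a laminar system for $y$ on the ground-set $A$, which implies $\widetilde y(A)=0$. The same is true for the odd layers. By (B1), these two systems define laminar base-polyhedra $B_1$ and $B_2$, and $x$ is feasible precisely if $y\in B_1\cap B_2$.
\end{proof}

\section{Predicting the iterates}\label{predict}

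So far the program has done nothing. In this section we construct a core whose program evaluates a Boolean circuit, and derive Theorem~\ref{HARD}.

\subsection{Cells and instructions}

A {\bf cell} is a switch with two ports, labeled $0$ and $1$, each of limit $1$, and with total stock $1$. Its {\bf value} is the label of the port whose stock is $0$. By \eqref{cap}, the passage from port $a$ to port $1-a$ is open precisely if the value is $a$, and sending one unit along it flips the value.

Our core has layers $0,\dots,5$, and its cells lie in layers $1,\dots,4$. An {\bf instruction} is a non-empty set
\[
\{(X_1,a_1),\dots,(X_r,a_r)\},
\]
where $a_i\in\{0,1\}$ and the cells $X_i$ lie in distinct layers. We number the cells in increasing order of their layers. The intended effect is the following: if $X_i$ has value $a_i$ for every $i$, then all these cells are flipped, and otherwise nothing changes.

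A {\bf wire} between two ports is a path of links whose intermediate ports are new plain ports. For the $j$-th instruction of a sequence, we add plain ports $s_j$ and $t_j$ to layers $0$ and $5$, respectively. We also add wires of cost $0$
\begin{itemize}
\item from $s_j$ to port $a_1$ of $X_1$,
\item from port $1-a_i$ of $X_i$ to port $a_{i+1}$ of $X_{i+1}$, for $1\leq i<r$,
\item from port $1-a_r$ of $X_r$ to $t_j$,
\end{itemize}
and a wire of total cost $1$ from $s_j$ directly to $t_j$. Let $H$ be the digraph whose nodes are the cells and whose edges are the wires between cells, taken over all instructions.

\begin{claim}\label{instr}
Suppose that, for each instruction, its own wires form the only dipath of $H$ from $X_1$ to $X_r$. Then \eqref{corecond} holds, and executing the program carries out the instructions in order. The wires of cost $0$ of an instruction are used precisely when it flips its cells.
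\end{claim}

\begin{proof}
By the hypothesis, there are exactly two $s_j$--$t_j$ routes. The direct one costs $1$, is always open, and meets no cell. The other one costs $0$ and passes from port $a_i$ to port $1-a_i$ in every $X_i$. It is open precisely if every $X_i$ has value $a_i$, and sending one unit along it flips all these cells.
\end{proof}

The instruction $\{(X,1-a)\}$ sets $X$ to the value $a$. With its help we obtain three operations, each of which may destroy the values of its input cells.
\begin{itemize}
\item {\bf Move} from $X$ to $Y$: set $Y$ to $0$, then apply $\{(X,1),(Y,0)\}$.
\item {\bf Nand} of $X$ and $X'$ into $Y$: set $Y$ to $1$, then apply $\{(X,1),(X',1),(Y,1)\}$.
\item {\bf Fan-out} of $X$ into $Y$ and $Y'$: set $Y$ and $Y'$ to $0$, then apply $\{(X,1),(Y,0),(Y',0)\}$.
\end{itemize}

\subsection{Proof of the hardness result}

\begin{proof}[Proof of Theorem~\ref{HARD}]
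The input of the following problem is a Boolean circuit $\Phi:\{0,1\}^k\to\{0,1\}^k$ and a vector $y\in\{0,1\}^k$. The question is whether the first bit of $\Phi^i(y)$ is $1$ for some $1\leq i\leq2^k$. This problem is PSPACE-hard: let $\Phi$ be the transition function of a Turing machine with polynomial space, with the first bit indicating acceptance.

We may assume that $\Phi$ is built from nand units and fan-out units. Each unit has three terminals, and each output terminal and each input bit is connected to at most one place. We may also assume that every input bit is read by a unit, that every output bit is produced by a unit, and that no unit both reads an input bit and produces an output bit. To achieve this, pass each input bit and each output bit through a new fan-out unit with one unused output.

For each unit we create three cells, one for each terminal, and put them in layers $1$, $2$ and $3$. For each connection between two units we create a cell in layer $4$. For $i=1,\dots,k$, we create one more cell in layer $4$, the $i$-th {\bf register}. It connects the terminal producing the $i$-th output bit to the terminal reading the $i$-th input bit. Initially the registers hold $y$, and all other cells have value $0$.

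The program first moves each register to the terminal that reads it. It then processes the units in a topological order. For each unit, it performs the nand or fan-out operation, and moves each used output to its cell in layer $4$. Unless that cell is a register, the value is moved on to the input terminal of the next unit. One execution of this program replaces the vector $y'$ held in the registers by $\Phi(y')$.

In $H$, the three cells of a unit form a dipath with two edges. Every other edge leads from a terminal to a cell in layer $4$. Such a cell is a sink of $H$, and it is entered by exactly two edges, which come from different units. Hence the hypothesis of Claim~\ref{instr} holds, and we have a core of polynomial size.

Consider ${\cal I}(K,2)$ for this core with $K:=k+1$, and let $N:=T_K$. The instance and $N$ can be computed in polynomial time. Take the two-cell instruction in the move to the first register, and let $e$ be the edge of $D$ corresponding to the first link of its zero-cost route. This link is used in an execution of the program precisely if the new first bit is $1$.

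By Theorem~\ref{run} and Lemma~\ref{transfer}, the first $N$ iterations of MMCC have unique di-circuits of minimum mean, use no backward edge, and execute the program $2^k$ times. Therefore the flow on $e$ is positive after $N$ iterations if and only if the first bit of $\Phi^i(y)$ is $1$ for some $1\leq i\leq2^k$.
\end{proof}

\begin{remark}\rm
The constraints \eqref{Bdef} of a switch can be represented by a capacitated tree with edges of cost zero. Each of our instances is therefore equivalent to an ordinary minimum cost flow problem of linear size, on which minimum mean cycle canceling is strongly polynomial by \cite{GT}. The two algorithms differ in how they measure length: an exchange edge counts as one edge, however many tree edges it represents. Thus a di-circuit that changes the stocks of a switch is no longer than one that enters and leaves it at the same port. This is what allows an exchange edge to be saturated and restored exponentially often among di-circuits of the same length. $\bullet$
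\end{remark}

\end{document}
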